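\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\av}[1]{\langle #1\rangle_\rho}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Regularity and separation for the compressible NSCH model]{Regularity of the concentration and strict separation for the compressible Navier-Stokes-Cahn-Hilliard model with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
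We study finite energy weak solutions of the compressible Navier-Stokes-Cahn-Hilliard system with pressure $\rho^\gamma$ and Flory-Huggins potential. Their density may be unbounded and may vanish, and the Cahn-Hilliard equations degenerate where it does. We prove that the concentration of every such solution nevertheless regularizes. If $\gamma>2$ in two dimensions, or $\gamma>6$ in three dimensions, then for positive times the chemical potential is bounded in $H^1$ and the concentration is $C^1$ in space, uniformly as $t\to\infty$. In two dimensions the concentration separates instantaneously from the pure phases, at an explicit rate. In three dimensions it separates for large times whenever $\gamma>3$. The separation holds in the whole domain, including the vacuum set. The proofs combine two estimates along the flow that involve no derivative and no pointwise bound of the density, an elliptic barrier, and a uniqueness result for the degenerate Cahn-Hilliard subsystem.
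\end{abstract}

\maketitle

\section{Introduction}

We consider the diffuse interface model for a mixture of two viscous compressible fluids that was proposed by Abels and Feireisl \cite{AF} as a variant of the model of Lowengrub and Truskinovsky \cite{LT}. In the form studied in \cite{BG}, it reads
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\dv \mathbb S-\dv\big(\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2\,\mathbb I\big),\\
\partial_t(\rho c)+\dv(\rho c u)=\Delta\mu,\\
\rho\mu=-\Delta c+\rho\Psi'(c)
\end{cases}
\end{equation}
in $\Omega\times(0,T)$. Here $\Omega\subset\R^d$, $d=2,3$, is a bounded connected domain with smooth boundary. The boundary and initial conditions are
\begin{equation}\label{bc}
u=0,\quad \partial_nc=\partial_n\mu=0\ \text{ on }\partial\Omega\times(0,T),\qquad (\rho,\rho u,\rho c)|_{t=0}=(\rho_0,j_0,\rho_0c_0).
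\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$, the difference $c\in[-1,1]$ of the mass concentrations, and the chemical potential $\mu$. The viscous stress is
\[
\mathbb S=\eta(c)\big(\nabla u+\nabla u^T-\tfrac2d\dv u\,\mathbb I\big)+\lambda(c)\dv u\,\mathbb I,
\]
with bounded $C^1$ viscosities $\eta\ge\eta_*>0$ and $\lambda\ge0$. For constants $0<\theta<\theta_0$, the Flory-Huggins potential is
\[
\Psi(s)=F(s)-\frac{\theta_0}{2}s^2,\qquad F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].
\]
The system dissipates the energy
\[
E=\int_\Omega \frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+\frac12|\nabla c|^2+\rho\Psi(c)\,dx .
\]

Global weak solutions for potentials of polynomial growth were constructed in \cite{AF}; see \cite{EP} for a model with friction and $\gamma>6$. The Flory-Huggins case was settled by Basari\'c and Giorgini \cite{BG}. Strong solutions are known locally in time: see \cite{KZ} for the model of \cite{LT} with positive density, and \cite{LYZ1} for \eqref{sys} with vacuum and a quartic potential. In the latter setting, Li, Yin and Zheng \cite{LYZ2} bound $\nabla\mu$ in $L^\infty_tL^2_x$ as long as the density stays bounded and $\sqrt\rho\,u$ satisfies a Serrin condition. The nonhomogeneous incompressible version of \eqref{sys}, in which the density is bounded, was analyzed by Giorgini and Temam \cite{GT}. For a planar incompressible model with variable density, time-weighted regularity estimates that need no derivative of the density appear in \cite[Appendix C]{CD}.

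For constant density, much more is known. Weak solutions of the Cahn-Hilliard equation regularize. They stay at a positive distance from the pure phases $\pm1$ after any positive time in two dimensions \cite{MZ}, and for large times in three dimensions \cite{AW}. These properties persist under coupling with an incompressible flow \cite{A,AGG}. In particular, Abels, Garcke and Giorgini \cite{AGG} showed that a divergence-free drift in $L^2_tH^1_x$ suffices to bound $\nabla\mu$ in $L^\infty_tL^2_x$. The strict separation property is what allows the singular potential to be treated as a smooth one.

To our knowledge, neither propagation of regularity nor strict separation was known for weak solutions of \eqref{sys}. The obstacle is the density. It is only known to belong to $L^\gamma$, and the last two equations contain no time derivative on $\{\rho=0\}$. Moreover, differentiating the last equation in time produces the product of $\partial_t\rho$, which is only a distribution, with the singular term $F'(c)$. Our purpose is to establish both properties. We first recall the solutions in question from \cite[Theorem 1.1]{BG}.

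\begin{theorem}[Existence of weak solutions \cite{BG}]\label{weak}
Let $d=3$, $\gamma>\frac32$ and $T<\infty$. Assume that $\rho_0\ge0$, $|c_0|\le1$, the initial energy $E_0$ is finite, and
\[
M:=\int_\Omega\rho_0>0,\qquad m:=\frac1M\int_\Omega\rho_0c_0\in(-1,1).
\]
Then there exists $(\rho,u,c,\mu)$ with
\begin{gather*}
0\le\rho\in C_w([0,T];L^\gamma),\quad \rho c\in C_w([0,T];L^1),\quad u\in L^2(0,T;H^1_0),\quad \mu\in L^2(0,T;H^1),\\
c\in L^\infty(0,T;H^1),\quad |c|\le1\text{ a.e.},\quad |c|<1\text{ a.e. in }\{\rho>0\},\quad \rho F'(c)\in L^2(0,T;L^{\frac{2\gamma}{\gamma+1}}),
\end{gather*}
where $\rho F'(c):=0$ on $\{\rho=0\}$, which attains the initial data and has the following properties. The momentum equation holds in the sense of distributions. For all $\varphi\in C_c^\infty(\overline\Omega\times[0,T))$ and $t\in[0,T]$,
\begin{equation}\label{wf}
\Big[\int_\Omega\rho\varphi\Big]_0^t=\int_0^t\!\!\int_\Omega\rho(\partial_t\varphi+u\cdot\nabla\varphi),\qquad
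\Big[\int_\Omega\rho c\varphi\Big]_0^t=\int_0^t\!\!\int_\Omega\rho c(\partial_t\varphi+u\cdot\nabla\varphi)-\nabla\mu\cdot\nabla\varphi .
\end{equation}
For almost every $t$,
\begin{gather}
\int_\Omega\nabla c\cdot\nabla v+\rho\Psi'(c)v=\int_\Omega\rho\mu v\qquad\forall\,v\in C^\infty(\overline\Omega),\label{wmu}\\
E(t)+\int_0^t\!\!\int_\Omega\mathbb S:\nabla u+|\nabla\mu|^2\le E_0.\label{en}
\end{gather}
\end{theorem}

As noted in \cite{BG}, the result also holds for $d=2$. We call any quadruple with these properties a \emph{weak solution}, however it was constructed. A weak solution on $(0,\infty)$ is one on every bounded interval. By \eqref{wf}, $\int_\Omega\rho=M$ and $\int_\Omega\rho c=Mm$ at all times. Since $\Psi\ge-\theta_0/2$ and $\int_\Omega\mathbb S:\nabla u\ge\eta_*\|\nabla u\|_{L^2}^2$, \eqref{en} provides $R>0$, independent of $T$, such that
\begin{equation}\label{R}
\esssup_{0<t<T}\big(\|\rho\|_{L^\gamma}+\|\sqrt\rho\,u\|_{L^2}\big)\le R,\qquad \int_0^T\|\nabla u\|_{L^2}^2+\|\nabla\mu\|_{L^2}^2\,dt\le R^2 .
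\end{equation}
We write $\dot v=\partial_tv+u\cdot\nabla v$ for the material derivative. Our main result is the following.

\begin{theorem}[Regularity and separation of weak solutions]\label{main}
Let $d=2,3$, $\gamma>d$ and $T\in(0,\infty]$, and let $(\rho,u,c,\mu)$ be a weak solution on $(0,T)$. The constants $C,\delta,N$ below depend only on $\Omega,\theta,\theta_0,\gamma,M,m,R$ and $r$, and not on $T$.
\begin{itemize}
\item[(i)] Global regularity of the concentration. If $d=2$, let $r\in(2,\gamma)$. If $d=3$, assume $\gamma>6$ and let $r=\frac{6\gamma}{\gamma+6}>3$. Then, for $0<\tau<\min\{1,T\}$,
\begin{equation}\label{reg}
\esssup_{\tau<t<T}\Big(\|\mu\|_{H^1}^2+\|c\|_{W^{2,r}}^2+\|\rho F'(c)\|_{L^r}^2\Big)+\int_\tau^T\|\dot c\|_{H^1}^2+\|\nabla\mu\|_{W^{1,r}}^2\,dt\le\frac C\tau .
\end{equation}
Moreover, $c\in C((0,T);C^1(\overline\Omega))$, and the equations $\rho\dot c=\Delta\mu$ and $\rho\mu=-\Delta c+\rho\Psi'(c)$ hold almost everywhere. If $T=\infty$, then $\esssup_{s>t}\|\nabla\mu(s)\|_{L^2}\to0$ as $t\to\infty$.
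\item[(ii)] Instantaneous separation in two dimensions. If $d=2$, then
\[
|c(x,t)|\le1-e^{-C(1+1/t)}\qquad\forall\,(x,t)\in\overline\Omega\times(0,T).
\]
\item[(iii)] Large time separation in three dimensions. If $d=3$ and $\gamma>3$, there is a union $\mathcal B$ of at most $N$ intervals of length one such that
\[
\|c(t)\|_{L^\infty(\Omega)}\le1-\delta,\qquad\|c(t)\|_{W^{2,2\gamma/(\gamma+1)}(\Omega)}\le C\qquad\text{for a.e. }t\in(0,T)\setminus\mathcal B .
\]
In particular, if $T=\infty$, these bounds hold for almost every sufficiently large $t$.
\end{itemize}
\end{theorem}

\begin{remark}
The momentum equation and the energy inequality are used only through \eqref{R}. Hence the theorem holds for any pressure law, viscosity or forcing under which \eqref{R} is available. It applies with every finite $\gamma>6$ when the density is bounded, for example to weak solutions of the nonhomogeneous incompressible system of \cite{GT} that satisfy \eqref{R}. We also note that the exponent $\gamma\approx7$ of the Tait law for water is covered by all three parts.
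\end{remark}

\begin{remark}
A Lipschitz bound on $c$ cannot follow from \eqref{wf}, \eqref{wmu} and \eqref{R} when $\gamma\le d$. Indeed, let $\Omega$ be the unit ball. Let $f=|x-x_0|^{-1}|\log|x-x_0||^{-1}$ on a small half ball centered at $x_0$ and compactly contained in $\Omega\cap\{x_1>0\}$, and $f=0$ elsewhere. Let $f^*$ be its reflection in $\{x_1=0\}$. Then $f\in L^d$, and the odd solution of $-\Delta c=\eps(f-f^*)$, $\partial_nc=0$, is continuous, positive for $x_1>0$, and not Lipschitz. For small $\eps$, $\Psi'(c)$ and $c$ have opposite signs. Thus $\rho=\eps(f+f^*)/|\Psi'(c)|\in L^d$, $u=0$ and $\mu=0$ give a stationary solution of \eqref{wf} and \eqref{wmu}.

We do not know whether (i) holds for $d=3$ and $3<\gamma\le6$, or whether separation holds for $\gamma\le d$. Instantaneous separation in three dimensions is open even for constant density.
\end{remark}

The paper is organized as follows. In Section \ref{s2} we show that $(\rho,u)$ and one time slice determine $c$. As in \cite{AGG}, this reduces the regularity of an arbitrary weak solution to the construction of one regular solution of the Cahn-Hilliard subsystem. Section \ref{s3} contains estimates for smooth coefficients. The main one is a counterpart for variable density of the estimate in \cite[Theorem 2.4]{AGG}. We obtain it by working with material derivatives, a device used by Hoff \cite{H} for the momentum equation. In Section \ref{s4} we approximate the flow in two different ways and pass to the limit. Parts (i) and (ii) are proved in Section \ref{s5}. Part (iii) is proved in Section \ref{s6} by a second estimate, in which the kinetic energy replaces the velocity gradient.

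\medskip
\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\int$ for the integral over $\Omega$. We set $\K=\{v\in H^1(\Omega):|v|\le1\}$ and $\Pi s=\max\{-1,\min\{s,1\}\}$, and we put $F=+\infty$ outside $[-1,1]$. For $f$ of zero mean, $\Nn f$ is the zero-mean solution of $-\Delta\psi=f$, $\partial_n\psi=0$. Thus $\|\Nn f\|_{W^{2,p}}\le C\|f\|_p$ for $1<p<\infty$.

Throughout, $\gamma>d$. We take $q=6$ if $d=3$. If $d=2$, we take any finite $q$ such that
\begin{equation}\label{Gam}
\frac1\gamma+\frac2q<\frac12 .
\end{equation}
For $d=3$, condition \eqref{Gam} means $\gamma>6$, and it is assumed only where stated. We define
\[
\frac1r=\frac1\gamma+\frac1q,\qquad\frac1\ell=\frac12+\frac1\gamma,\qquad p_0=\frac{2\gamma}{\gamma+1}.
\]
Under \eqref{Gam} we have $r>d$. For $d=2$, $r$ is as close to $\gamma$ as we like.

Let $\A$ be the set of functions $\rho\ge0$ with $M/2\le\int\rho\le2M$ and $\|\rho\|_\gamma\le R+1$. For $\rho\in\A$ we put $\av v=\int\rho v/\int\rho$ and $\|v\|_{p,\rho}=(\int\rho|v|^p)^{1/p}$. Since $\A$ is bounded in $L^2$, the Poincar\'e and Sobolev inequalities give, uniformly in $\rho\in\A$,
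\begin{equation}\label{P}
\|v-\av v\|_{H^1}+\|v-\av v\|_q+\|v-\av v\|_{2,\rho}\le C\|\nabla v\|_2 .
\end{equation}

\section{On the Cahn-Hilliard equation along a weak flow}\label{s2}

Let $(\rho,u,c,\mu)$ be a weak solution. By density, \eqref{wmu} holds for $v\in H^1\cap L^\infty$. The convexity of $F$ then gives, for almost every time,
\begin{equation}\label{VI}
\int\nabla c\cdot\nabla(v-c)+\rho\big(F(v)-F(c)\big)\ge\int\rho(\mu+\theta_0c)(v-c)\qquad\forall\,v\in\K .
\end{equation}
We call $t_0\in(0,T)$ \emph{admissible} if $c(t_0)\in\K$, $\mu(t_0)\in H^1$, $(\rho c)(t_0)=\rho(t_0)c(t_0)$, and \eqref{VI} holds at $t_0$. Almost every time is admissible. From now on, $I=[t_0,t_1]\subset(0,T)$, where $t_0$ is admissible and $t_1-t_0\le2$.

A pair $z,\zeta\in L^2(I;H^1)$, with $z(t)\in\K$ for almost every $t$, is a \emph{variational solution} on $I$ if
\begin{gather}
\int_I\!\int\rho z(\partial_t\varphi+u\cdot\nabla\varphi)-\nabla\zeta\cdot\nabla\varphi=-\int\rho(t_0)c(t_0)\varphi(t_0),\label{v1}\\
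\int_I\!\int\nabla z\cdot\nabla(v-z)+\rho\big(F(v)-F(z)\big)\ge\int_I\!\int\rho(\zeta+\theta_0z)(v-z)\label{v2}
\end{gather}
for all $\varphi\in C^\infty(\overline\Omega\times I)$ with $\varphi(t_1)=0$ and all $v\in L^2(I;H^1)$ with $|v|\le1$. The pair $(c,\mu)$ is a variational solution.

\begin{proposition}[Uniqueness]\label{uniq}
Every variational solution satisfies $z=c$ and $\nabla\zeta=\nabla\mu$ almost everywhere in $\Omega\times I$.
\end{proposition}

\begin{proof}
Set $w=z-c$. Since $|w|\le2$ and $r\ge2$, we have $\rho wu\in L^2(I;L^2)$. By \eqref{v1}, $\rho w\in H^1(I;(H^1)')$, it vanishes at $t_0$, and $\int\rho w=0$. Testing with $\psi=\Nn(\rho w)$, we obtain
\[
\frac12\|\nabla\psi(t)\|_2^2+\int_{t_0}^t\!\int\rho w(\zeta-\mu)=\int_{t_0}^t\!\int\rho w\,u\cdot\nabla\psi .
\]
In \eqref{v2} we choose $v=c$ on $[t_0,t]$ and $v=z$ afterwards, and we add \eqref{VI} with $v=z$. This gives
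\[
\int_{t_0}^t\!\int\rho w(\zeta-\mu)\ge\int_{t_0}^t\Big(\|\nabla w\|_2^2-\theta_0\int\rho w^2\Big),\qquad\text{where}\quad\int\rho w^2=\int\nabla\psi\cdot\nabla w .
\]

It remains to estimate the drift. By \eqref{R}, $\|\rho u\|_{p_0}\le\|\rho\|_\gamma^{1/2}\|\sqrt\rho\,u\|_2\le C$. By \eqref{P}, $\|w\|_q\le C\|\nabla w\|_2$, and so $\|\nabla\psi\|_{W^{1,r}}\le C\|\rho w\|_r\le C\|\nabla w\|_2$. Define $a\in(2,\infty)$ by $\frac1a=1-\frac1{p_0}-\frac1q$. The embedding $W^{1,r}\subset L^a$ is compact if
\[
\frac3{2\gamma}+\frac2q<\frac12+\frac1d .
\]
This condition is $\gamma>3$ for $d=3$, and it follows from \eqref{Gam} for $d=2$. Ehrling's lemma therefore yields, for every $\eps>0$,
\[
\Big|\int\rho w\,u\cdot\nabla\psi\Big|\le\|\rho u\|_{p_0}\|w\|_q\|\nabla\psi\|_a\le\|\nabla w\|_2\big(\eps\|\nabla w\|_2+C_\eps\|\nabla\psi\|_2\big).
\]
Collecting these estimates, we find
\[
\|\nabla\psi(t)\|_2^2+\int_{t_0}^t\|\nabla w\|_2^2\le C\int_{t_0}^t\|\nabla\psi\|_2^2 .
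\]
By Gronwall's lemma $\nabla w=0$. Since $\av w=0$, it follows that $w=0$, also on the vacuum set. Then \eqref{v1} gives $\nabla\zeta=\nabla\mu$.
\end{proof}

\section{Uniform estimates for smooth coefficients}\label{s3}

In this section $\rho,u,c,\mu$ denote regular functions, not the given weak solution.

Fix $s_*\in(\frac{1+|m|}2,1)$ such that $\Psi'>0$ and $\Psi''>0$ on $[s_*,1)$. For $\sigma\in(s_*,1)$, take an even function $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\sigma,\sigma]$. Let $G=G_\sigma\in C^\infty(\R)$ coincide with $\Psi$ on $[-\sigma,\sigma]$ and satisfy $G'''=\chi\Psi'''$. Since $\Psi'''\ge0$ on $[0,1)$, the following properties hold:
\begin{itemize}
\item $G$ is even, $G''$ is bounded, and $G'$ is positive and strictly increasing on $[s_*,\infty)$;
\item $F_\sigma(s):=G(s)+\frac{\theta_0}2s^2$ satisfies $F_\sigma''\ge\theta$ and $\frac\theta2s^2\le F_\sigma\le F$;
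\item $\beta:=G'+\theta_0\Pi$ is nondecreasing.
\end{itemize}
Moreover,
\begin{equation}\label{lsc}
\sigma_n\to1,\ s_n\to s\quad\Longrightarrow\quad\liminf_{n\to\infty}F_{\sigma_n}(s_n)\ge F(s).
\end{equation}
For $|s|\le1$ this follows from $F_\sigma(s)\ge F(\min\{|s|,\sigma\})$. For $|s|>1$ it follows from $F_\sigma(s)\ge F'(\sigma)(|s|-\sigma)$.

The constants $C$ below are independent of $\sigma$, of $\min\rho$ and of the derivatives of $\rho$. We use the abbreviations
\[
\tm=\mu-\av\mu,\qquad\nu=\mu-G'(c),\qquad X=\|\tm\|_{2,\rho}^2,\qquad Y=\|\nabla\mu\|_2^2 .
\]

\begin{lemma}[Elliptic estimates]\label{ell}
Let $\rho\in\A$ be smooth and positive on $\overline\Omega$. Let $c,\mu\in C^2(\overline\Omega)$ satisfy $\rho\mu=-\Delta c+\rho G'(c)$ and $\partial_nc=0$.
\begin{itemize}
\item[(a)] We have
\begin{gather}
\|\nabla c\|_{W^{1,r}}\le C(1+Y^{1/2}),\qquad\|\nabla c\|_{W^{1,p_0}}\le C(1+X^{1/2}),\label{e1}\\
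\|\nu\|_\infty+\|\nabla c\|_\infty\le C(1+\|\tm\|_\infty).\label{e2}
\end{gather}
\item[(b)] If $|\av c|\le\frac{1+|m|}2$, then $|\av\mu|\le C(1+X)$.
\item[(c)] Let $p\in(\frac d2,\gamma]$, $L\ge0$ and $g=\rho(|\mu|-L)_+$. If $s\in[s_*,\sigma]$ satisfies $\Psi'(s)\ge L+\|g\|_1/\int\rho$, then
\[
\|c\|_\infty\le s+C\|g\|_p .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $y=\beta(c)-\av\mu$, so that $-\Delta c+\rho y=\rho(\tm+\theta_0\Pi c)$. For $2\le p<\infty$, we test with $|y|^{p-2}y$, which is a nondecreasing function of $c$. We obtain $\|y\|_{p,\rho}\le\|\tm+\theta_0\Pi c\|_{p,\rho}$. Since $\nu=\tm+\theta_0\Pi c-y$, it follows that
\[
\|\nu\|_{p,\rho}\le2\|\tm\|_{p,\rho}+C,\qquad2\le p\le\infty,
\]
where the case $p=\infty$ is obtained as a limit. Now $-\Delta c=\rho\nu$, and H\"older's inequality gives
\[
\|\rho\nu\|_b\le\|\rho\|_\gamma^{1-1/p}\|\nu\|_{p,\rho},\qquad\frac1b=\frac1p+\frac1\gamma\Big(1-\frac1p\Big).
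\]
The choices $p=2$ and $p=\infty$ give $b=p_0$ and $b=\gamma>d$. The choice $p=q(1-\frac1\gamma)$ gives $b=r$, and then $\|\tm\|_{p,\rho}\le C\|\tm\|_q\le CY^{1/2}$. Elliptic regularity yields \eqref{e1} and \eqref{e2}.

(b) This is the argument of \cite{MZ}, in the weighted form of \cite{BG}. With $\kappa=s_*-\frac{1+|m|}2>0$, we have $G'(s)(s-\av c)\ge\kappa|G'(s)|-C$ for all $s\in\R$. Testing with $c-\av c$ gives
\begin{equation}\label{mean}
\|\nabla c\|_2^2+\kappa\int\rho|G'(c)|\le C+\int\rho\tm\,(c-\av c).
\end{equation}
By \eqref{P}, the last term is at most $CX^{1/2}\|\nabla c\|_2$. We conclude from $\int\rho\mu=\int\rho G'(c)$.

(c) Let $h=\Nn\big(g-\rho\|g\|_1/\int\rho\big)$. Since $p>d/2$, we have $\|h\|_\infty\le C\|g\|_p$. As $\rho\mu-g\le\rho L$,
\[
-\Delta(c-h)\le\rho\Big(L+\frac{\|g\|_1}{\int\rho}-G'(c)\Big)\le\rho\big(G'(s)-G'(c)\big).
\]
We test with $w=(c-h-s-\|h\|_\infty)_+$ and obtain
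\[
\|\nabla w\|_2^2+\int\rho\big(G'(c)-G'(s)\big)w\le0 .
\]
Where $w>0$ we have $c>s$, and hence $G'(c)>G'(s)$. Therefore $w=0$, which gives $c\le s+2\|h\|_\infty$. The same argument applies to $(-c,-\mu)$.
\end{proof}

We turn to the evolution problem. A \emph{smooth flow} is a pair $(\rho,u)$ of functions in $C^\infty(\overline\Omega\times I)$ such that $\rho>0$, $\rho(t)\in\A$ for all $t$, and $u$ vanishes near $\partial\Omega$. We do not impose the continuity equation, and we denote its defect by
\[
e=\partial_t\rho+\dv(\rho u).
\]
Consider the problem
\begin{equation}\label{sm}
\rho\dot c=\Delta\mu,\qquad\rho\mu=-\Delta c+\rho G'(c),\qquad\partial_nc=\partial_n\mu=0,\qquad c(t_0)=c^0 .
\end{equation}
We assume that $c^0\in C^\infty(\overline\Omega)$ and that both boundary conditions hold at $t_0$. A \emph{classical solution} has four space derivatives and one time derivative continuous on $\overline\Omega\times I$, and is smooth for $t>t_0$. It satisfies
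\begin{equation}\label{mass}
\av{\dot c}=0,\qquad\av\nu=0,\qquad\frac d{dt}\av c=\frac1{\int\rho}\int e\,(c-\av c).
\end{equation}

We apply the operator $v\mapsto\partial_tv+\dv(vu)$ to $\rho\nu=-\Delta c$. This gives
\[
\rho\dot\nu+e\nu=-\Delta\partial_tc-\dv(u\Delta c).
\]
Since $\dot\nu=\dot\mu-G''(c)\dot c$, we obtain, for $t>t_0$ and $v\in H^1$,
\begin{equation}\label{key}
\int\rho\dot\mu\,v=\int\big(\nabla\partial_tc+u\Delta c\big)\cdot\nabla v+\int\rho G''(c)\dot c\,v-\int e\nu v .
\end{equation}
Derivatives of $\rho$ enter this identity only through $e$. Both of our evolution estimates start from it.

\begin{proposition}[Estimate of $\nabla\mu$]\label{first}
Assume \eqref{Gam}. Every classical solution of \eqref{sm} satisfies
\begin{equation}\label{Y}
Y'+\|\nabla\dot c\|_2^2\le CY+C\Big(\|\nabla u\|_2^2+(1+\|G''\|_{L^\infty(\R)})^2\|e\|_\ell^2\Big)(1+Y).
\end{equation}
\end{proposition}

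\begin{proof}
We take $v=\dot c$ in \eqref{key}. Since $\rho\dot c=\Delta\mu$, the left-hand side equals
\[
\int\Delta\mu\,\partial_t\mu+\int\rho\dot c\,u\cdot\nabla\mu=-\frac12Y'+\int\rho\dot c\,u\cdot\nabla\mu .
\]
On the right-hand side, $\nabla\partial_tc+u\Delta c=\nabla\dot c+B$, where $B=u\Delta c-\nabla(u\cdot\nabla c)$. Hence
\[
\frac12Y'+\|\nabla\dot c\|_2^2=-\int\rho G''(c)\dot c^2+\int\rho\dot c\,u\cdot\nabla\mu-\int B\cdot\nabla\dot c+\int e\nu\dot c .
\]
We estimate the four terms in turn. Because $G''\ge-\theta_0$,
\[
-\int\rho G''(c)\dot c^2\le\theta_0\int\dot c\,\Delta\mu\le\theta_0Y^{1/2}\|\nabla\dot c\|_2 .
\]
By \eqref{mass} and \eqref{P}, $\|\dot c\|_q\le C\|\nabla\dot c\|_2$. Thus \eqref{Gam} gives
\[
\Big|\int\rho\dot c\,u\cdot\nabla\mu\Big|\le C\|\rho\|_\gamma\|\dot c\|_q\|u\|_qY^{1/2}\le C\|\nabla u\|_2Y^{1/2}\|\nabla\dot c\|_2 .
\]
Since $r>d$ and $\frac1q+\frac1r<\frac12$, \eqref{e1} yields
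\[
\|B\|_2\le C\big(\|u\|_q\|\nabla^2c\|_r+\|\nabla u\|_2\|\nabla c\|_\infty\big)\le C\|\nabla u\|_2(1+Y^{1/2}).
\]
Finally, \eqref{mass}, \eqref{P} and \eqref{e1} give $\|\nu\|_q\le C\|\nabla\nu\|_2\le C(1+\|G''\|_{L^\infty(\R)})(1+Y^{1/2})$. As $\frac1\ell+\frac2q<1$,
\[
\Big|\int e\nu\dot c\Big|\le C(1+\|G''\|_{L^\infty(\R)})\|e\|_\ell(1+Y^{1/2})\|\nabla\dot c\|_2 .
\]
Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{exist}
For every smooth flow, problem \eqref{sm} has a classical solution on $I$.
\end{lemma}

\begin{proof}
Since $\partial_nG'(c)=G''(c)\partial_nc$, problem \eqref{sm} is equivalent to
\[
\partial_tc+\rho^{-1}\Delta(\rho^{-1}\Delta c)=f(c):=\rho^{-1}\Delta G'(c)-u\cdot\nabla c,\qquad\partial_nc=\partial_n(\rho^{-1}\Delta c)=0 .
\]
The linear part is uniformly parabolic with smooth coefficients. The principal boundary operators $\partial_n$ and $\partial_n\Delta$ satisfy the complementing condition, and the datum is compatible. The Schauder and $L^p$ theories of \cite[Chapter VII, \S10]{LSU} therefore apply. Since $f$ is of second order, a contraction argument gives a local solution in $C^{4+\alpha,1+\alpha/4}$ for small $\alpha>0$. It is smooth for $t>t_0$ by bootstrapping.

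To continue it, we use \eqref{Y}, \eqref{e1} and \eqref{mass} with $(\gamma,q,r)=(12,6,4)$, allowing the constants to depend on the smooth flow. These bound $c$ in $L^\infty_tW^{2,4}_x$, and hence $f(c)$ in $L^\infty_tL^4_x$, on the interval of existence. By the $L^4$ theory, $\partial_tc$ and $\nabla^4c$ are bounded in $L^4_{x,t}$. Since $4-\frac{d+4}4>2$, $\nabla^2c$ is bounded in a parabolic H\"older space, and so is $f(c)$. The Schauder estimate then bounds $c$ in $C^{4+\alpha,1+\alpha/4}$. Hence the solution extends to $I$.
\end{proof}

\section{Approximation of the flow}\label{s4}

We return to the weak solution $(\rho,u,c,\mu)$. Since the flow is compressible, transporting the density by a smoothed velocity need not preserve the $L^\gamma$ bound. We therefore smooth the density directly. This can be done so as to keep either the bound on $\nabla u$ or the continuity equation together with the kinetic energy.

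\begin{lemma}\label{flow}
There are two sequences of smooth flows $(\rho_n,u_n)$ on $I$, with defects $e_n$. For both of them, $\rho_n(t)\to\rho(t)$ in $L^\gamma$ for every $t\in I$, and $\rho_nu_n$ is bounded in $L^2(I;L^1)$ and converges to $\rho u$ in $L^1(\Omega\times I)$. The first satisfies {\rm(A)} and the second satisfies {\rm(B)}:
\begin{itemize}
\item[(A)] $u_n\to u$ in $L^2(I;H^1_0)$ and $e_n\to0$ in $L^2(I;L^\ell)$.
\item[(B)] $e_n=0$, and $k_n=\int\rho_n|u_n|^2$ satisfies $k_n\le2R^2$ and $\limsup_n\int_Ik_n\le\int_I\int\rho|u|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We extend $\rho$ and $u$ by zero. By \eqref{wf}, the continuity equation holds in $\R^d\times(0,T)$. Let $\omega_\eps$ be a standard mollifier in space.

(A) Set $\rho^\eps=\omega_\eps*\rho+\eps$. We use the commutator lemma of DiPerna and Lions (\cite[Lemma II.1]{DL}, \cite[Lemma 2.3]{L}). It states that, for $\rho\in L^\gamma(\R^d)$ and $u\in H^1(\R^d)$, the function $\dv((\omega_\eps*\rho)u)-\omega_\eps*\dv(\rho u)$ has $L^\ell$ norm at most $C\|\rho\|_\gamma\|u\|_{H^1}$ and tends to zero in $L^\ell$. By dominated convergence,
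\[
\partial_t\rho^\eps+\dv(\rho^\eps u)\to0\quad\text{in }L^2(I;L^\ell).
\]
Also $\rho^\eps(t)\to\rho(t)$ in $L^\gamma$ for every $t$. Uniformly in $t$, we have $\|\rho^\eps\|_\gamma\le R+C\eps$ and $|\int\rho^\eps-M|\le C\eps^{1-1/\gamma}$.

For fixed $\eps$, the function $\rho^\eps$ is Lipschitz in time with values in every $C^k(\overline\Omega)$, because $\rho u\in L^\infty(0,T;L^1)$. Its time mollifications thus converge in $C(I;C^1(\overline\Omega))\cap H^1(I;L^2)$. We replace $\rho^\eps$ by such a mollification, and $u$ by a smooth field that vanishes near $\partial\Omega$ and is close to $u$ in $L^2(I;H^1_0)$. For fixed $\eps$, this changes the defect arbitrarily little in $L^2(I;L^2)$. A diagonal choice gives the first sequence.

(B) Let $\Lambda_\eps$ be the flow at time $\eps$ of a smooth compactly supported vector field on $\R^d$ that equals the inner normal on $\partial\Omega$. Then $\Lambda_\eps(\overline\Omega)\subset\Omega$, and $\Lambda_\eps$ tends to the identity in $C^1$. Define $\hat\rho$ and $\hat u$ by
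\[
(\hat\rho\circ\Lambda_\eps)\det D\Lambda_\eps=\rho,\qquad\hat u\circ\Lambda_\eps=D\Lambda_\eps\,u .
\]
Using $\varphi\circ\Lambda_\eps$ as a test function, we see that $(\hat\rho,\hat u)$ solves the continuity equation. Moreover, $\int\hat\rho|\hat u|^2\le\|D\Lambda_\eps\|_\infty^2\int\rho|u|^2$.

We first mollify in space, with a radius less than both $\eps$ and $\frac12\operatorname{dist}(\Lambda_\eps(\overline\Omega),\partial\Omega)$. We then mollify in time, with a radius less than $\eps$ and so small that the density changes by at most $\eps$ in $C(\overline\Omega\times I)$. Let $\omega$ be the resulting space-time kernel, and set
\[
\rho^\eps=\omega*\hat\rho+\eps,\qquad u^\eps=\frac{\omega*(\hat\rho\hat u)}{\rho^\eps}.
\]
For small $\eps$ this is a smooth flow with zero defect. The required convergences follow from the strong continuity of mollification and of composition with $\Lambda_\eps$ in Lebesgue spaces. Finally, the Cauchy-Schwarz inequality gives $\rho^\eps|u^\eps|^2\le\omega*(\hat\rho|\hat u|^2)$, which implies the bounds on $k_n$.
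\end{proof}

Fix $\sigma_n\uparrow1$, and write $G_n=G_{\sigma_n}$ and $F_n=F_{\sigma_n}$. In case (A) we pass to a subsequence of the flows, so that
\begin{equation}\label{fast}
(1+\|G_n''\|_{L^\infty(\R)})\,\|e_n\|_{L^2(I;L^\ell)}\to0 .
\end{equation}

\begin{lemma}[Initial data]\label{data}
For either sequence of flows, there are $c_n^0,\mu_n^0\in C^\infty(\overline\Omega)$ such that
\[
\rho_n(t_0)\mu_n^0=-\Delta c_n^0+\rho_n(t_0)G_n'(c_n^0),\qquad\partial_nc_n^0=\partial_n\mu_n^0=0,
\]
and $c_n^0\to c(t_0)$, $\mu_n^0\to\mu(t_0)$ in $H^1$.
\end{lemma}

\begin{proof}
All functions in this proof are evaluated at $t_0$. Let $f=\mu+\theta_0c$, and let $f_n\to f$ in $H^1$ be finite sums of Neumann eigenfunctions. Put
\[
J_n(v)=\int\frac12|\nabla v|^2+\rho_n\big(F_n(v)-f_nv\big),\qquad J(v)=\int\frac12|\nabla v|^2+\rho\big(F(v)-fv\big),
\]
with $\rho F(v)=0$ where $\rho=0$. Let $c_n^0$ be the minimizer of $J_n$ on $H^1$, and set $\mu_n^0=f_n-\theta_0c_n^0$. Both are smooth and satisfy the stated equations. By the uniform convexity of $J_n$,
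\begin{equation}\label{conv}
\frac12\|\nabla(c_n^0-c)\|_2^2+\frac\theta2\int\rho_n(c_n^0-c)^2\le J_n(c)-J_n(c_n^0).
\end{equation}
We have $\limsup J_n(c)\le J(c)$ and $J_n\ge-\frac1{2\theta}\int\rho_nf_n^2\ge-C$. By \eqref{P}, $c_n^0$ is bounded in $H^1$.

Let $w$ be the weak limit of a subsequence along which $c_n^0$ and $\rho_n$ also converge almost everywhere. By \eqref{lsc} and Fatou's lemma, $J(w)\le\liminf J_n(c_n^0)<\infty$. Thus $w=\Pi w$ on $\{\rho>0\}$, and $J(w)\ge J(\Pi w)$. By \eqref{VI}, $c$ minimizes $J$ on $\K$, so $J(\Pi w)\ge J(c)$. Hence the right-hand side of \eqref{conv} tends to zero, and the claim follows from \eqref{P}.
\end{proof}

Let $(c_n,\mu_n)$ be the classical solution of \eqref{sm} with flow $(\rho_n,u_n)$, potential $G_n$ and datum $c_n^0$.

\begin{proposition}[Convergence]\label{limit}
Assume that $c_n$ is bounded in $L^\infty(I;H^1\cap L^\infty)$ and that $\mu_n$ is bounded in $L^2(I;H^1)$. Then $c_n\rightharpoonup c$ in $L^2(I;H^1)$ and $\nabla\mu_n\rightharpoonup\nabla\mu$ in $L^2(I;L^2)$.
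\end{proposition}

\begin{proof}
Along a subsequence, $c_n\rightharpoonup z$ weakly-$*$ in $L^\infty(\Omega\times I)$ and weakly in $L^2(I;H^1)$. We may also assume that $\mu_n\rightharpoonup\zeta$ in $L^2(I;H^1)$ and that $\rho_n\to\rho$ almost everywhere. We have
\begin{equation}\label{cons}
\partial_t(\rho_nc_n)+\dv(\rho_nu_nc_n)=\Delta\mu_n+e_nc_n .
\end{equation}
Since $\rho_n$, $\rho_nu_n$ and $e_n$ converge strongly in $L^1$, we can pass to the limit and obtain \eqref{v1}.

By \eqref{cons}, $\partial_t(\rho_nc_n)$ is bounded in $L^2(I;(H^3)')$, while $\rho_nc_n$ is bounded in $L^\infty(I;L^2)$. The Aubin-Lions lemma gives $\rho_nc_n\to\rho z$ in $C(I;(H^1)')$. Pairing with $c_n$, we get $\int_I\int\rho_nc_n^2\to\int_I\int\rho z^2$, and therefore $\int_I\int\rho(c_n-z)^2\to0$. Along a further subsequence, $c_n\to z$ almost everywhere on $\{\rho>0\}$, and $\rho_nc_n\to\rho z$ in $L^2(\Omega\times I)$.

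Let $v\in L^2(I;H^1)$ with $|v|\le1$. Since $F_n$ is convex and $F_n\le F$,
\[
\int_I\!\int\nabla c_n\cdot\nabla(v-c_n)+\rho_n\big(F(v)-F_n(c_n)\big)\ge\int_I\!\int\rho_n(\mu_n+\theta_0c_n)(v-c_n).
\]
The right-hand side converges. On the left we use weak lower semicontinuity, \eqref{lsc} and Fatou's lemma. We obtain \eqref{v2} together with $\int_I\int\rho F(z)<\infty$. In particular, $z=\Pi z$ on $\{\rho>0\}$. The choice $v=\Pi z$ in \eqref{v2} now gives $\nabla(z-\Pi z)=0$. As $\{\rho(t)>0\}$ has positive measure, $z=\Pi z$ almost everywhere.

Thus $(z,\zeta)$ is a variational solution. Proposition \ref{uniq} identifies the limit, and so the whole sequence converges.
\end{proof}

\section{Global regularity and separation in two dimensions}\label{s5}

We set
\[
K_I=\|\nabla\mu(t_0)\|_2^2+\int_I\|\nabla u\|_2^2\,dt .
\]
The quantities $X_n$, $Y_n$ and $\dot c_n=\partial_tc_n+u_n\cdot\nabla c_n$ refer to the approximate solutions.

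\begin{proof}[Proof of Theorem \ref{main} - (i) Global regularity of the concentration]
Condition \eqref{Gam} holds, and we use the sequence (A). By Lemma \ref{data}, $Y_n(t_0)\to\|\nabla\mu(t_0)\|_2^2$. We apply Gronwall's lemma to \eqref{Y}, using \eqref{fast}, $|I|\le2$ and $\int_I\|\nabla u\|_2^2\le R^2$. This gives
\begin{equation}\label{Yn}
\limsup_{n\to\infty}\Big(\sup_IY_n+\int_I\|\nabla\dot c_n\|_2^2\Big)\le CK_I .
\end{equation}
By \eqref{e1}, $\nabla c_n$ is bounded in $L^\infty(I;W^{1,r})$, and hence in $L^\infty(\Omega\times I)$. Then \eqref{mass} and Lemma \ref{data} show that
\begin{equation}\label{meann}
\langle c_n\rangle_{\rho_n}\to m\quad\text{uniformly on }I .
\end{equation}
By Lemma \ref{ell}(b), $\mu_n$ is bounded in $L^\infty(I;H^1)$. So Proposition \ref{limit} applies.

By \eqref{mass} and \eqref{P}, $\|\dot c_n\|_{H^1}\le C\|\nabla\dot c_n\|_2$, and
\[
\|\nabla\mu_n\|_{W^{1,r}}\le C\|\rho_n\dot c_n\|_r\le C\|\nabla\dot c_n\|_2 .
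\]
Since $u_n\to u$ in $L^2(I;L^2)$, we have $u_n\cdot\nabla c_n\rightharpoonup u\cdot\nabla c$ in $L^2(I;L^2)$. Therefore $\partial_tc\in L^2(I;L^2)$, $\dot c_n\rightharpoonup\dot c$ in $L^2(I;H^1)$, and $\rho\dot c=\Delta\mu$. Lower semicontinuity yields
\begin{equation}\label{loc}
\esssup_I\|\nabla\mu\|_2^2+\int_I\|\dot c\|_{H^1}^2+\|\nabla\mu\|_{W^{1,r}}^2\,dt\le CK_I,\qquad\esssup_I\|c\|_{W^{2,r}}^2\le C(1+K_I).
\end{equation}
As $r>d$, it follows that $c\in C(I;C^1(\overline\Omega))$.

Testing \eqref{wmu} with $c-m$ gives \eqref{mean} with $\Psi$ in place of $G$. Since $|c|\le1$, we infer that $\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|_2)$. By \eqref{wmu} and \eqref{loc}, $\rho F'(c)=\rho(\mu+\theta_0c)+\Delta c$ almost everywhere. Its $L^r$ norm is thus at most $C(1+K_I^{1/2})$.

To globalize, let $I_k=(k\tau,(k+1)\tau)\cap(0,T)$. If $k\ge1$ and $I_k\ne\emptyset$, we choose an admissible $t_0\in I_{k-1}$ with $\|\nabla\mu(t_0)\|_2^2\le\tau^{-1}\int_{I_{k-1}}\|\nabla\mu\|_2^2$. For every $t_1\in I_k$, we then have
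\begin{equation}\label{KI}
K_I\le\frac1\tau\int_{I_{k-1}\cup I_k}\|\nabla\mu\|_2^2+\|\nabla u\|_2^2\,dt .
\end{equation}
By \eqref{R}, the sum over $k$ of the right-hand sides is at most $2R^2/\tau$. Together with \eqref{loc}, this proves \eqref{reg}. It also proves the decay of $\nabla\mu$ when $T=\infty$.
\end{proof}

For constant density, the Trudinger inequality was used to prove separation in \cite{MZ}, and an argument at fixed time based on the elliptic equation is given in \cite{GP}. We combine the Trudinger inequality with Lemma \ref{ell}(c), which needs no lower bound on the density.

\begin{lemma}\label{sep2}
Let $d=2$. In the setting of Lemma \ref{ell}, assume that $|\av c|\le\frac{1+|m|}2$ and $Y\le K$. If $\sigma$ is sufficiently close to $1$, depending on $K$, then $\|c\|_\infty\le1-e^{-C(1+K)}$.
\end{lemma}

\begin{proof}
The Trudinger inequality implies $\int e^{a|v|}\le C\exp(Ca^2\|v\|_{H^1}^2)$ for all $a>0$ and $v\in H^1$. We apply it to $\tm$, and we recall from Lemma \ref{ell}(b) that $|\av\mu|\le C(1+K)$. Using $y_+\le\frac\theta4e^{4y/\theta}$, we obtain for $g=\rho(|\mu|-L)_+$
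\[
\|g\|_2\le\|\rho\|_\gamma\,\|(|\mu|-L)_+\|_{\frac{2\gamma}{\gamma-2}}\le\exp\Big(C_1(1+K)-\frac{4L}\theta\Big).
\]
Let $L=C_2(1+K)$ and $s=\tanh\frac{L+1+\theta_0}\theta$. Since $F'=\theta\operatorname{artanh}$, we have
\[
\Psi'(s)\ge L+1,\qquad1-s\ge e^{-2(L+1+\theta_0)/\theta}.
\]
Choose $C_2$ so large, independently of $K$, that $s\ge s_*$, that $\|g\|_1\le\int\rho$, and that the term $C\|g\|_2$ in Lemma \ref{ell}(c) is at most $\frac12(1-s)$. For $\sigma\ge s$, that lemma gives $\|c\|_\infty\le1-\frac12(1-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} - (ii) Instantaneous separation]
By \eqref{Yn} and \eqref{meann}, Lemma \ref{sep2} applies to $c_n(t)$ for all $t\in I$ and all large $n$, with $K=CK_I+1$. The bound is preserved under weak convergence, so $|c|\le1-e^{-C(1+K_I)}$ almost everywhere in $\Omega\times I$. By continuity, it holds everywhere in $\overline\Omega\times I$. Given $t\in(0,T)$, we conclude by \eqref{KI} with $\tau=\frac12\min\{t,1\}$.
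\end{proof}

\section{Large time separation in three dimensions}\label{s6}

In this section $d=3$ and $\gamma>3$, so that $p_0>\frac32$. Proposition \ref{first} is no longer available in the whole range. We estimate $X$ instead of $Y$. This requires a bound on $G''(c)$, which the smallness of $X$ itself provides.

\begin{lemma}\label{sep3}
There are $\delta,X_*\in(0,1)$ with the following property. In the setting of Lemma \ref{ell}, if $|\av c|\le\frac{1+|m|}2$, $X\le X_*$ and $\sigma\ge1-\delta$, then $\|c\|_\infty\le1-\delta$.
\end{lemma}

\begin{proof}
For $X\le1$, Lemma \ref{ell}(b) gives $|\av\mu|\le L$ with a fixed constant $L$. Then $g=\rho(|\mu|-L)_+\le\rho|\tm|$, and hence $\|g\|_{p_0}\le CX^{1/2}$. In particular, $\|g\|_1/\int\rho\le C_1$. Fix $s\in[s_*,1)$ with $\Psi'(s)\ge L+C_1$, and put $\delta=\frac12(1-s)$. Lemma \ref{ell}(c) gives $\|c\|_\infty\le s+CX^{1/2}$. It suffices to choose $X_*$ with $CX_*^{1/2}\le\delta$.
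\end{proof}

\begin{proposition}[Estimate of $X$]\label{second}
Let $(\rho,u)$ be a smooth flow with $e=0$ and $k:=\int\rho|u|^2\le2R^2$. Every classical solution of \eqref{sm} satisfies, with $Z=\int\rho\dot c^2$,
\begin{equation}\label{X}
X'+Z\le C\big(1+\|G''(c)\|_\infty^2\big)X+Ck,\qquad Y\le(XZ)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The second inequality follows from $Y=-\int\tm\Delta\mu=-\int\rho\tm\dot c$.

Since $e=0$ and $\int\rho\tm=0$, we have $\frac12X'=\int\rho\tm\dot\mu$. We take $v=\tm$ in \eqref{key}. Using $\Delta c=-\rho\nu$ and
\[
\int\nabla\partial_tc\cdot\nabla\mu=-\int\rho\dot c\,\partial_tc=-Z+\int\rho\dot c\,u\cdot\nabla c,
\]
we arrive at
\begin{equation}\label{Xid}
\frac12X'+Z=\int\rho\dot c\,u\cdot\nabla c-\int\rho\nu\,u\cdot\nabla\mu+\int\rho G''(c)\dot c\,\tm .
\end{equation}
The last term is at most $\frac14Z+\|G''(c)\|_\infty^2X$.

Next, $\|\nabla\mu\|_{W^{1,p_0}}\le C\|\rho\dot c\|_{p_0}\le CZ^{1/2}$. Since $W^{1,p_0}\subset L^3$ and $\gamma>3$,
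\[
\|\nabla\mu\|_{2,\rho}\le\|\rho\|_3^{1/2}\|\nabla\mu\|_3\le CZ^{1/2}.
\]
Together with \eqref{e2}, this bounds the first two terms on the right-hand side of \eqref{Xid} by
\[
k^{1/2}\big(Z^{1/2}\|\nabla c\|_\infty+\|\nu\|_\infty\|\nabla\mu\|_{2,\rho}\big)\le Ck^{1/2}Z^{1/2}\big(1+\|\tm\|_\infty\big).
\]
Finally, $\|\tm\|_\infty$ is at most the oscillation of $\mu$, and the embedding $W^{2,p_0}\subset C(\overline\Omega)$ is compact. By Ehrling's lemma and $Y\le(XZ)^{1/2}$, for every $\eps>0$,
\[
\|\tm\|_\infty\le\eps Z^{1/2}+C_\eps X^{1/2}.
\]
As $k\le2R^2$, a small choice of $\eps$ bounds these two terms by $\frac14Z+Ck+CX$. This proves \eqref{X}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} - (iii) Large time separation]
We use the sequence (B). By \eqref{mass}, $\langle c_n\rangle_{\rho_n}$ is constant in time, and it converges to $m$. For large $n$, Lemma \ref{sep3} therefore applies at every time at which $X_n\le X_*$. At such times $|c_n|\le1-\delta\le\sigma_n$, so $|G_n''(c_n)|\le\max_{[-1+\delta,1-\delta]}|\Psi''|$. By Proposition \ref{second},
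\begin{equation}\label{boot}
X_n'+Z_n\le C_3(X_n+k_n)\qquad\text{as long as }X_n\le X_*,
\end{equation}
with $C_3$ independent of $n$ and $I$.

By \eqref{P} and Lemma \ref{data}, $\limsup X_n(t_0)\le C\|\nabla\mu(t_0)\|_2^2$. By Lemma \ref{flow} and $\int\rho|u|^2\le C\|\nabla u\|_2^2$, we have $\limsup\int_Ik_n\le C\int_I\|\nabla u\|_2^2$. Hence there is $\eps_0>0$, depending only on the quantities listed in the theorem, such that $K_I\le\eps_0$ implies
\[
e^{2C_3}\Big(X_n(t_0)+C_3\int_Ik_n\Big)<X_*\qquad\text{for all large }n .
\]

Assume that $K_I\le\eps_0$. Since $X_n$ is continuous, Gronwall's lemma in \eqref{boot} shows that $X_n$ never reaches $X_*$ on $I$. Lemma \ref{sep3} and \eqref{e1} then give
\[
\|c_n(t)\|_\infty\le1-\delta,\qquad\|c_n(t)\|_{W^{2,p_0}}\le C\qquad\forall\,t\in I .
\]
Moreover, $\int_IZ_n$ is bounded by \eqref{boot}. By \eqref{X} and Lemma \ref{ell}(b), $\mu_n$ is bounded in $L^2(I;H^1)$. Proposition \ref{limit} now transfers both bounds to $c$, for almost every $t\in I$.

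Finally, we use \eqref{KI} with $\tau=1$. By \eqref{R}, its right-hand side exceeds $\eps_0$ for at most $2R^2/\eps_0$ indices $k\ge1$. Let $\mathcal B$ be the union of $[0,1]$ and the intervals $[k,k+1]$ for these indices. The claim follows with $N=1+\lceil2R^2/\eps_0\rceil$.
\end{proof}

\end{document}
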